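\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\title{Polar cylinders in del Pezzo surfaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov, Park and Won that every
ample class on a smooth del Pezzo surface of degree at least three admits a
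polar cylinder, except for the anticanonical ray of a cubic surface. The
absence of anticanonical cylinders is proved, not quoted. We also obtain their
main theorems in degrees one and two.
\end{abstract}

\maketitle

The ground field is algebraically closed of characteristic zero.

\section{Introduction}

\subsection{Polar cylinders}

Let $S$ be a smooth projective rational surface. A \emph{cylinder} in $S$ is
an open subset of the form $\A^1\times Z$, with $Z$ an affine curve.

\begin{definition}[\cite{KPZ11}]
An effective $\RR$-divisor $D$ on $S$ \emph{defines a cylinder} if
$S\setminus\Supp(D)$ is a cylinder. This cylinder is called \emph{$H$-polar}
for every $\RR$-divisor $H\equiv D$.
\end{definition}

We write $\Amp(S)$ for the ample cone, and $\Amp^{cyl}(S)$ for the set of
ample classes that admit a polar cylinder. T.~Kishimoto, Yu.~Prokhorov and
M.~Zaidenberg showed that polar cylinders detect additive group actions on
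affine cones (\cite{KPZ11}, \cite{KPZ13}).

\subsection{Del Pezzo surfaces}

A smooth del Pezzo surface of degree $d$ has an anticanonical polar cylinder
if $d\geqslant 4$ (\cite{KPZ11}). It has none if $d\leqslant 2$
(\cite{KPZ14}) or $d=3$ (\cite{CPW16}). Arbitrary polarizations were treated
by A.~Perepechko for $d\geqslant 5$ (\cite{Pe13}) and by J.~Park and J.~Won
for $d=4$ (\cite{PW16}). The theorems of I.~Cheltsov, J.~Park and J.~Won
(\cite{CPW17}), which are the subject of this article, settle all degrees
$d\geqslant 3$ and give partial answers for $d\leqslant 2$. For later
constructions and extensions see \cite{MW18}, \cite{Pe20}, \cite{Sa23} and
\cite{JKP26}.

In \cite{CPW17} cylinders are constructed case by case, according to the
numerical type of the polarization. Their absence is deduced from
\cite[Theorem~1.12]{CPW16}, a theorem on singularities of anticanonical
$\mathbb{Q}$-divisors (see also the account in \cite[\S2.2]{CPPZ}). The
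generalization in \cite{Ch21} rests on the same theorem. Its two hardest
cases were handled in \cite{CPW16} by birational involutions of the cubic
surface, and in \cite{Ch14} by a new local inequality.

We use none of these results. Our tools are the classical geometry of del
Pezzo surfaces (\cite[Chapters~8 and~9]{Do12}) and inversion of adjunction
along a smooth curve.

\section{Main Results}

\subsection{Fujita invariant}

We recall the notation of \cite[\S2.1]{CPW17}. Let $H$ be an ample
$\RR$-divisor on a smooth del Pezzo surface $S$ of degree $d\leqslant 7$. Its
\emph{Fujita invariant} is the least $\mu$ for which $K_S+\mu H$ is
pseudo-effective. Its \emph{Fujita rank} $r_H$ is the dimension of the
smallest face of the Mori cone containing $K_S+\mu H$. The contraction of this
face gives an expression
\begin{equation}\label{eq:type}
\mu H\equiv -K_S+aB+\sum_{i=1}^{\ell}a_iE_i,\qquad a\geqslant 0,\quad 0<a_i<1,
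\end{equation}
where $E_1,\ldots,E_\ell$ are disjoint $(-1)$-curves. There are two
possibilities.
\begin{itemize}
\item The contraction is birational, $a=0$, and $r_H=\ell$. These classes
form the set $\Amp^B_\ell(S)$.
\item The contraction is a conic bundle with fiber $B$, the curves $E_i$ lie
in its fibers, $a>0$, and $r_H=9-d$. These classes form the set
$\Amp^C_\ell(S)$.
\end{itemize}
Conversely, every expression of either kind is ample and lies in the
corresponding set. In particular, $\Amp^B_0(S)=\RR_{>0}[-K_S]$.

\subsection{Main Theorems}

Let $S_d$ be a smooth del Pezzo surface of degree $d$. The following four
statements are the main theorems of \cite{CPW17}.

\begin{theorem}\label{thm:big}
If $d\geqslant 4$, then $\Amp^{cyl}(S_d)=\Amp(S_d)$. If $d=3$, then
\[
\Amp^{cyl}(S_3)=\Amp(S_3)\setminus\RR_{>0}[-K_{S_3}].
\]
\end{theorem}

\begin{theorem}\label{thm:absence}
If $H$ is an ample $\RR$-divisor on $S_d$ and $d+r_H\leqslant 3$, then $S_d$
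has no $H$-polar cylinder.
\end{theorem}

\begin{theorem}\label{thm:two}
The set $\Amp^{cyl}(S_2)$ contains $\Amp^B_r(S_2)$ for
$3\leqslant r\leqslant 7$ and $\Amp^C_\ell(S_2)$ for
$3\leqslant\ell\leqslant 6$. It meets $\Amp^B_2(S_2)$, and it meets
$\Amp^C_\ell(S_2)$ for $0\leqslant\ell\leqslant 6$.
\end{theorem}

\begin{theorem}\label{thm:one}
The set $\Amp^{cyl}(S_1)$ meets $\Amp^B_r(S_1)$ for $3\leqslant r\leqslant 8$
and $\Amp^C_\ell(S_1)$ for $0\leqslant\ell\leqslant 7$.
\end{theorem}

Theorem~\ref{thm:big} follows from Theorem~\ref{thm:cubic},
Corollary~\ref{cor:four} and the case $d=3$ of Theorem~\ref{thm:absence}.
Theorem~\ref{thm:absence} is proved in Section~\ref{sec:absence}.
Theorems~\ref{thm:two} and~\ref{thm:one} follow from
Theorem~\ref{thm:length-three} and Proposition~\ref{prop:nonempty}. (The
explicit numerical bounds in the auxiliary results of \cite[\S6]{CPW17} are
not needed for these statements, and we do not reprove them.)

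The simplifications are as follows.
\begin{itemize}
\item The existence part of Theorem~\ref{thm:big} does not use
\eqref{eq:type}. An extremal choice of one line on a cubic surface gives the
cylinder for all polarizations and all $d\geqslant 3$.
\item The birational involutions and the local inequality are replaced by a
one-line convex combination (Lemma~\ref{lem:convex}).
\item All cases of Theorem~\ref{thm:absence} follow from one count of the
vertices of a polytope.
\item In degree two, the separate constructions for each type, rank and
length are replaced by one divisor and one criterion (Lemma~\ref{lem:tips}).
\end{itemize}

\section{Cylinders in del Pezzo surfaces of degree at least three}

\subsection{Basic cylinders}

Everything in this subsection is standard.

\begin{example}\label{ex:section}
The complement of a section and a non-empty finite set of fibers in a
Hirzebruch surface is a cylinder. Indeed, it is an $\A^1$-bundle over an open
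subset of $\A^1$, and such a bundle is trivial.
\end{example}

\begin{example}\label{ex:graph}
The complement of the graph $y=p(x)$ of a polynomial in $\A^2$ is a cylinder,
as the coordinates $x$ and $y-p(x)$ show.
\end{example}

\begin{lemma}\label{lem:blowup}
Let $\pi\colon S\to W$ be the blow up of distinct points $P_i$, with
exceptional curves $E_i$. If $\overline D$ defines a cylinder in $W$ and
$0\leqslant n_i<\mult_{P_i}(\overline D)$ for all $i$, then
$\pi^*\overline D-\sum n_iE_i$ defines a cylinder in $S$.
\end{lemma}

\begin{proof}
This divisor is effective. Its support is $\pi^{-1}(\Supp(\overline D))$,
which contains every $E_i$.
\end{proof}

\subsection{The existence part of Theorem~\ref{thm:big}}

The configurations in Case~1 below appear in \cite[Theorem~3.19]{KPZ11} and
\cite[\S4]{CPW17}. What differs is the way the line $L$ is chosen.

\begin{theorem}\label{thm:cubic}
Let $X$ be a smooth cubic surface, and let $H$ be a nef and big $\RR$-divisor
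on $X$ that is not numerically proportional to $K_X$. Then $X$ has an
$H$-polar cylinder.
\end{theorem}

\begin{proof}
The class $H_0=H-\frac13(H\cdot K_X)K_X$ is non-zero and orthogonal to $K_X$.
The lines generate $\mathrm{Pic}(X)$, so $H_0\cdot L\ne0$ for some line $L$.
Among such lines, choose $L$ with $|H_0\cdot L|$ minimal.

The planes through $L$ cut out a conic bundle $|B|$, where $B\sim -K_X-L$. It
has five singular fibers $E_i+E_i'$, and
\[
H_0\cdot(L+E_i+E_i')=0.
\]
If $H\cdot E_i=H\cdot E_i'$, then $H_0\cdot E_i=-\frac12H_0\cdot L$, contrary
to the choice of $L$. Hence we can label the components so that the numbers
$n_i=H\cdot E_i$ and $b=H\cdot B$ satisfy
\begin{equation}\label{eq:strict}
0\leqslant n_i<\frac b2,\qquad i=1,\ldots,5.
\end{equation}

Let $\pi\colon X\to W$ be the contraction of $E_1,\ldots,E_5$. Then
$W\cong\FF_e$ with $e\in\{0,1\}$. The curve $\overline L=\pi(L)$ is a smooth
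rational bisection of the induced ruling, and it passes through the points
$P_i=\pi(E_i)$. Let $P$ be a ramification point of the double cover
$\overline L\to\PP^1$, and let $Q$ be the fiber through $P$, so that
$Q\cap\overline L=\{P\}$. Let $\Sigma$ be a section with $\Sigma^2=-e$,
passing through $P$ if $e=0$. Put $\overline H=\pi_*H$. Then
\[
\overline L\sim -K_W-Q\sim 2\Sigma+(1+e)Q,\qquad
\overline H\equiv b\Sigma+cQ,\qquad
H\equiv\pi^*\overline H-\sum n_iE_i
\]
for some real number $c$. By Lemma~\ref{lem:blowup}, it suffices to find
$\overline D\equiv\overline H$ that defines a cylinder and has
$\mult_{P_i}(\overline D)>n_i$ for all $i$.

\medskip
\textbf{Case 1.} $2c\geqslant(1+e)b$.

By \eqref{eq:strict} there is $\alpha$ with $\max n_i<\alpha<b/2$. Put
\[
\overline D=\alpha\overline L+(b-2\alpha)\Sigma+\big(c-(1+e)\alpha\big)Q.
\]
All three coefficients are positive, and
$\mult_{P_i}(\overline D)\geqslant\alpha>n_i$. We have
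$W\setminus(\Sigma\cup Q)\cong\A^2$, and $\overline L\setminus\{P\}$ is the
graph of a polynomial in this plane. For $e=0$ this holds because
$\overline L\cdot\Sigma=1$ and $\overline L$ meets $\Sigma\cup Q$ only at $P$.
For $e=1$ it holds because the contraction of $\Sigma$ maps $\overline L$ and
$Q$ to a conic and a tangent line. Example~\ref{ex:graph} applies.

\medskip
\textbf{Case 2.} $2c<(1+e)b$.

Since $\overline H$ is nef, $c-eb=\overline H\cdot\Sigma\geqslant0$, and so
$e=0$. Moreover $c>0$, since $2bc=\overline H^2\geqslant H^2>0$. Let
$\Sigma_i$ be the member of $|\Sigma|$ through $P_i$. Then
$c-n_i=H\cdot(\pi^*\Sigma_i-E_i)\geqslant0$. Hence
\[
\overline D=c\overline L+\frac{b-2c}{5}\sum_{i=1}^5\Sigma_i
\]
has $\mult_{P_i}(\overline D)>c\geqslant n_i$. As $\overline L$ is a section
of the ruling $|\Sigma|$, Example~\ref{ex:section} applies.
\end{proof}

\begin{corollary}\label{cor:four}
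If $d\geqslant4$, then $S_d$ has an $H$-polar cylinder for every ample
$\RR$-divisor $H$.
\end{corollary}

\begin{proof}
Let $\sigma\colon X\to S_d$ be the blow up of $d-3$ general points. Then $X$
is a smooth cubic surface, and Theorem~\ref{thm:cubic} gives a divisor
$D\equiv\sigma^*H$ that defines a cylinder $U$. Since $D$ has degree zero on
the exceptional curves, $D=\sigma^*\sigma_*D$. So $U$ is the preimage of
$S_d\setminus\Supp(\sigma_*D)$. Being affine, $U$ contains no exceptional
curve, and therefore maps isomorphically onto this set.
\end{proof}

\section{Absence of cylinders}\label{sec:absence}

\subsection{Log canonical pairs}

Let $P$ be a point of a smooth surface $Y$, and let $\Omega$ be an effective
$\RR$-divisor on $Y$. Discrepancies are affine functions of the boundary.
Hence log canonicity at $P$ is preserved by convex combinations of boundaries.
It is also preserved by decreasing the boundary.

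\begin{lemma}[Inversion of adjunction, {\cite[Theorem~5.50]{KM98}}]
\label{lem:adjunction}
Let $C$ be an irreducible curve through $P$ that is smooth at $P$ and is not a
component of $\Omega$. If $(\Omega\cdot C)_P\leqslant1$, then $(Y,C+\Omega)$
is log canonical at $P$.
\end{lemma}

The statement for real coefficients follows from that for rational ones by
approximation from below. Taking $C$ general, we see that
$\mult_P(\Omega)>1$ whenever $(Y,\Omega)$ is not log canonical at $P$.

The next lemma is close to a special case of Cheltsov's inequality
\cite[Theorem~13]{Ch14}, the case in which the two coefficients add up to one.
The point is that this case is immediate, and that it suffices.

\begin{lemma}\label{lem:convex}
Let $C_1,C_2$ be irreducible curves through $P$ that are smooth at $P$ and are
not components of $\Omega$. Suppose that $\lambda_1+\lambda_2=1$ and
$(\Omega\cdot C_i)_P\leqslant2\lambda_i$ for $i=1,2$. Then
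$(Y,\lambda_1C_1+\lambda_2C_2+\Omega)$ is log canonical at $P$.
\end{lemma}

\begin{proof}
If some $\lambda_i$ is zero, then $\Omega$ misses $P$ and the claim is clear.
Otherwise
\[
\lambda_1C_1+\lambda_2C_2+\Omega=
\lambda_1\Big(C_1+\frac{\Omega}{2\lambda_1}\Big)+
\lambda_2\Big(C_2+\frac{\Omega}{2\lambda_2}\Big),
\]
and Lemma~\ref{lem:adjunction} applies to both divisors in parentheses.
\end{proof}

The following is the form of \cite[Theorem~1.12]{CPW16} that we need. As in
that paper, we blow up the bad point and study the tangent hyperplane section.

\begin{theorem}\label{thm:lc}
Let $S$ be a smooth del Pezzo surface of degree $d\leqslant3$, and let
$D\equiv-K_S$ be an effective $\RR$-divisor whose support contains no member
of $|-K_S|$. Then $(S,D)$ is log canonical.
\end{theorem}

\begin{proof}
Suppose that $(S,D)$ is not log canonical at a point $P=P_1$. Put $Y_0=S$ and
$D_0=D$. For $j=1,2$, let $Y_j\to Y_{j-1}$ be the blow up of $P_j$, with
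exceptional curve $G_j$, and let $K_{Y_j}+D_j$ be the pull-back of
$K_{Y_{j-1}}+D_{j-1}$. Then $D_j\equiv-K_{Y_j}$, and $D_j$ is effective because
$\mult_{P_j}(D_{j-1})>1$. The pair $(Y_j,D_j)$ is not log canonical at some
point $P_{j+1}\in G_j$. The multiplicity bound also gives, for $j=0,1,2$:
\begin{itemize}
\item[$(*)$] an irreducible curve $A\subset Y_j$ through $P_{j+1}$ with
$-K_{Y_j}\cdot A\leqslant1$ is a component of $D_j$.
\end{itemize}
In particular, every line, that is, every $(-1)$-curve, through $P$ lies in
$\Supp(D)$. Tildes will denote proper transforms.

\medskip
\textbf{Step 1.} \emph{Let $d=3$, and let $T$ be the tangent hyperplane
section at $P$. Then $\mult_P(T)=2$, $P_2\notin\tilde T$, and
$P_3\notin\tilde G_1$.}

The curve $T$ is a reduced plane cubic that is singular at $P$ and contains
all lines through $P$. It is not a union of three lines through $P$, since it
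does not lie in $\Supp(D)$. Thus $\mult_P(T)=2$.

Suppose that $T=L_1+L_2+N$ is a triangle with $P=L_1\cap L_2$. Write
$D=a_1L_1+a_2L_2+\Omega$, where $\Omega$ contains neither $L_1$ nor $L_2$. The
line $N$ is not in $\Supp(D)$, so $a_1+a_2\leqslant D\cdot N=1$. The numbers
\[
\lambda_1=\frac{\Omega\cdot L_1}{2}=\frac{1+a_1-a_2}{2},\qquad
\lambda_2=\frac{\Omega\cdot L_2}{2}=\frac{1-a_1+a_2}{2}
\]
therefore satisfy $\lambda_i\geqslant a_i$ and $\lambda_1+\lambda_2=1$. This
contradicts Lemma~\ref{lem:convex}.

Hence either $T=N$ is irreducible, or $T=L+N$ with a line $L$ and a smooth
conic $N$, both through $P$. In both cases $N\not\subset\Supp(D)$ and
$D_1\cdot\tilde N=-K_{Y_1}\cdot\tilde N=1$. So $P_2\notin\tilde N$ by $(*)$.
Write
\[
D_1=gG_1+a\tilde L+\Omega,
\]
where $\Omega$ contains neither $G_1$ nor $\tilde L$. If $T$ is irreducible,
we omit $\tilde L$ and put $a=0$; then $2g\leqslant D_1\cdot\tilde N=1$. If
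$T=L+N$, then $a+g\leqslant D_1\cdot\tilde N=1$. In this case the equalities
$D_1\cdot\tilde L=0$ and $D_1\cdot G_1=1$ give
\[
0\leqslant\Omega\cdot\tilde L=2a-g\leqslant2a,\qquad
\Omega\cdot G_1=1-a+g\leqslant2(1-a).
\]
As $g\leqslant 1-a$, Lemma~\ref{lem:convex} with weights $a$ and $1-a$ shows
that $P_2\notin\tilde L$. Also $2g-a\leqslant a+g\leqslant1$, because
$g\leqslant2a$.

In both cases we have found that $P_2\notin\tilde T$, $g\leqslant1$ and
$2g-a\leqslant1$. On $Y_2$ the curve $\tilde G_1$ is a $(-2)$-curve, so
$(D_2-g\tilde G_1)\cdot\tilde G_1=2g$. The term $a\tilde L$ contributes $a$ to
this number, away from $G_2$. The local intersection number at
$\tilde G_1\cap G_2$ is thus at most $2g-a\leqslant1$, and
Lemma~\ref{lem:adjunction} gives $P_3\notin\tilde G_1$.

\medskip
\textbf{Step 2.} \emph{Some $C\in|-K_S|$ is smooth at $P$ and passes through
the infinitely near points $P_1,\ldots,P_d$.}

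These points lie on a smooth curve germ $\gamma$; for $d=3$ this is because
$P_3\notin\tilde G_1$. Since $h^0(-K_S)=d+1$, some $C\in|-K_S|$ has
$(C\cdot\gamma)_P\geqslant d$. It is enough to see that $C$ is smooth at $P$.
Suppose it is not. If $d=3$, then $C=T$, whereas $(T\cdot\gamma)_P=2$ by
Step~1. If $d\leqslant2$ and $C$ is integral, then
$d=D\cdot C\geqslant2\mult_P(D)>2$. Otherwise $d=2$ and $C$ is a sum of two
lines through $P$, so it lies in $\Supp(D)$. Each case is absurd.

\medskip
\textbf{Step 3.} \emph{The contradiction.}

Let $A$ be the component of $C$ through $P$. Its transform
$\tilde A\subset Y_{d-1}$ contains $P_d$, and
\[
-K_{Y_{d-1}}\cdot\tilde A=-K_S\cdot A-(d-1)\leqslant1.
\]
By $(*)$, the coefficient $t$ of $A$ in $D$ is positive. Hence $A\ne C$ and
$d\geqslant2$. If $d=3$, then $A$ is not a line, since $P_2\notin\tilde T$.
Consequently $C=A+A'$, where $A$ is a smooth rational curve of degree $d-1$
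and $A'$ is a line that is not in $\Supp(D)$. From $A\cdot A'=2$ we get
$2t\leqslant D\cdot A'=1$. But $\tilde A$ is a $(-2)$-curve, so
\[
(D_{d-1}-t\tilde A)\cdot\tilde A=2t\leqslant1.
\]
By Lemma~\ref{lem:adjunction}, the pair $(Y_{d-1},D_{d-1})$ is log canonical
at $P_d$, a contradiction.
\end{proof}

\subsection{The obstruction}

Let $U\cong\A^1\times Z$ be a cylinder in a smooth projective rational surface
$S$. The curve $Z$ is smooth, affine and rational, so it is open in $\A^1$.
Thus $\mathrm{Pic}(U)=0$, and the components of $S\setminus U$ generate
$\mathrm{Pic}(S)$. Embed $U$ in $\PP^1\times\PP^1$, and regard
$\Gamma=\{\infty\}\times\PP^1$ as a prime divisor over $S$. The next lemma is
a variant of the obstruction found in \cite{KPZ11} and \cite{KPZ14}.

\begin{lemma}\label{lem:obstruction}
Let $f\colon S\to\overline S$ be the contraction of a possibly empty set of
disjoint $(-1)$-curves $E_i$. Let $D$ be an effective $\RR$-divisor supported
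in $S\setminus U$ such that $K_S+D\equiv\sum a_iE_i$ with all
$a_i\geqslant0$. Then $(\overline S,f_*D)$ is not log canonical at any point
of the center of $\Gamma$ on $\overline S$.
\end{lemma}

\begin{proof}
We have $K_{\overline S}+f_*D\equiv0$ and
$f^*(K_{\overline S}+f_*D)=K_S+D-\sum a_iE_i$. Choose a smooth projective
surface $Y$ with birational morphisms to $S$ and to $\PP^1\times\PP^1$ that
are isomorphisms over $U$. Let $K_Y+D_Y$ be the pull-back of
$K_{\overline S}+f_*D$. The components of $D_Y$ that meet $U$ have
non-positive coefficients. Let $F$ be a general fiber of the second projection
$Y\to\PP^1$. Then $F\cdot\Gamma=1$, and $F$ meets no other component of
$Y\setminus U$. Hence the coefficient of $\Gamma$ in $D_Y$ is at least
$D_Y\cdot F=-K_Y\cdot F=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:absence}}

Put $S=S_d$ and $r=r_H$. Since $r<9-d$, after scaling we have
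$H\equiv-K_S+\sum_{i=1}^ra_iE_i$ as in \eqref{eq:type}. Suppose that $U$ is an
$H$-polar cylinder.

If some $E_i$ lies in $S\setminus U$, contract it. The complement of an affine
open subset has pure codimension one, so $U$ is polar for the image of $H$.
The sum $d+r$ does not change. We may therefore assume that no $E_i$ lies in
$S\setminus U$.

Let $\Pi$ be the set of effective $\RR$-divisors $D$ supported in
$S\setminus U$ such that
\[
K_S+D\equiv\sum_{i=1}^rx_iE_i\qquad\text{for some }x_1,\ldots,x_r\geqslant0.
\]
This is a convex polyhedron. It is bounded, because
$1-x_i=D\cdot E_i\geqslant0$ and $-K_S\cdot D=d+\sum x_i$. It contains a
divisor with support $S\setminus U$. Hence every component of $S\setminus U$
occurs in some vertex of $\Pi$.

For each $I\subset\{1,\ldots,r\}$, let $f_I\colon S\to S_I$ be the contraction
of the curves $E_i$ with $i\in I$. The surface $S_I$ is del Pezzo of degree
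$d+|I|\leqslant3$. Fix a point $P_I$ in the center of $\Gamma$ on $S_I$. At
most one member of $|-K_{S_I}|$ is singular at $P_I$. Indeed, in degree three
it is the tangent hyperplane section. In degree two it is the preimage of the
tangent line to the branch quartic at the image of $P_I$. In degree one
distinct members are integral and have intersection number one.

Let $D$ be a vertex of $\Pi$, and put $I=\{i\mid x_i>0\}$. By
Lemma~\ref{lem:obstruction}, the pair $(S_I,f_{I*}D)$ is not log canonical at
$P_I$. By Theorem~\ref{thm:lc}, the support of $f_{I*}D$ contains some
$\overline T\in|-K_{S_I}|$. Its proper transform $T$ is supported in
$\Supp(D)$, and $K_S+T$ is equivalent to a linear combination of the $E_i$
with $i\in I$. Therefore
\[
D\pm\varepsilon(D-T)\in\Pi
\]
for small $\varepsilon>0$. As $D$ is a vertex, $D=T$. In particular,
$\overline T=f_{I*}D$ is the unique member of $|-K_{S_I}|$ singular at $P_I$.

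So each $I$ comes from at most one vertex, and this vertex has at most $d+|I|$
components. Summing over $I$, we see that the number of components of
$S\setminus U$ is at most
\[
3\ \text{ if }d=3,\qquad 2+3=5\ \text{ if }d=2,\qquad
1+2+2+3=8\ \text{ if }d=1.
\]
But these components generate $\mathrm{Pic}(S)$, whose rank is $7$, $8$ or
$9$, respectively. This contradiction proves Theorem~\ref{thm:absence}, and
completes the proof of Theorem~\ref{thm:big}.\qed

\section{Cylinders in del Pezzo surfaces of degrees one and two}

\subsection{Principal cylinders}

As in \cite{KPZ11}, a \emph{principal cylinder} in an open surface $V$ is a
cylinder of the form $\{h\ne0\}$, where $h$ is a regular function on $V$. The
following observation is well known (compare \cite[Lemma~4.1]{JKP26}).

\begin{lemma}\label{lem:principal}
Let $D$ be an effective $\RR$-divisor on a smooth projective surface $S$.
Every principal cylinder $\{h\neq0\}$ in $S\setminus\Supp(D)$ is $D$-polar.
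\end{lemma}

\begin{proof}
It is defined by $D+\varepsilon\operatorname{div}(h)$ for small
$\varepsilon>0$.
\end{proof}

Let $\Delta$ be a reduced curve on a smooth projective rational surface $Y$.
Call a smooth rational component $A$ of $\Delta$ a \emph{tip} if
$A\cdot(\Delta-A)=1$. The moves in the next proof are classical in the theory
of affine surfaces (see \cite{GD75}).

\begin{lemma}\label{lem:tips}
The surface $Y\setminus\Delta$ contains a principal cylinder in each of the
following cases:
\begin{enumerate}
\item $\Delta$ has a tip $A$ with $A^2\geqslant0$;
\item $\Delta$ has two tips $A$ and $A'$, with $A^2\geqslant-1$, that both
meet a $(-1)$-curve $G\subset\Delta$ with $G\cdot(\Delta-G)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We blow up points of $\Delta$ and contract components of $\Delta$. Each time
we replace $\Delta$ by its reduced preimage or its image, so that
$Y\setminus\Delta$ is unchanged.

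(1) Blow up the point $A\cap(\Delta-A)$ repeatedly until $A^2=0$. Then $A$ is
still a tip, and it is the fiber over $\infty$ of a $\PP^1$-fibration
$\phi\colon Y\to\PP^1$. The curve $\Delta$ consists of one section and of
components of fibers. Let $p$ be a non-zero polynomial that vanishes at every
point of $\A^1$ whose fiber is singular or contains a component of $\Delta$.
By Example~\ref{ex:section}, the function $h=p\circ\phi$ gives a principal
cylinder.

(2) By (1) we may assume that $A^2=-1$. Contract $A$. Now $G$ is a smooth
rational curve with $G^2=0$. It meets the rest of $\Delta$ transversally at
two points, namely $G\cap A'$ and one further point. Blow up the latter and
contract the proper transform of $G$. The result is a configuration of the
same kind, with the new exceptional curve in place of $G$ and with $(A')^2$
increased by one. After finitely many steps, (1) applies to $A'$.
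\end{proof}

\subsection{Cylinders in del Pezzo surfaces of degree 2}

The use of an inflection point of the branch quartic is taken from
\cite[\S6]{CPW17}. Here any inflection point will do.

\begin{theorem}\label{thm:length-three}
Let $S$ be a smooth del Pezzo surface of degree $2$, and let $H$ be an ample
$\RR$-divisor with $\ell\geqslant3$ in \eqref{eq:type}. Then $S$ has an
$H$-polar cylinder.
\end{theorem}

\begin{proof}
The branch quartic of the anticanonical double cover $S\to\PP^2$ has an
inflection point. Let $T\in|-K_S|$ be the preimage of the tangent line at this
point. It has equation $w^2=x^3y$ or $w^2=x^4$ in $\PP(1,1,2)$. So $T$ is
either a rational curve with one ordinary cusp, or a union of two smooth
rational curves meeting at one point with multiplicity two.

Let $\pi\colon S\to Y$ be the contraction of $E_1,\ldots,E_\ell$. Then $Y$ is
a del Pezzo surface of degree $\delta=2+\ell\geqslant5$. The curve
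$\overline T=\pi_*T$ is anticanonical, and $\pi^*\overline T=T+\sum E_i$. It
is again of one of the two kinds above. Indeed, if no $E_i$ is a component of
$T$, then $\overline T\cong T$ because $T\cdot E_i=1$. Otherwise one component
of $T$ is contracted and the other acquires an ordinary cusp.

Let $P$ be the singular point of $\overline T$. If $a>0$, let $F$ be the fiber
through $P$ of the conic bundle induced on $Y$ by $|B|$. If $a=0$, put $F=0$.
Let $\Delta=\Supp(\overline T+F)$. The divisor
\[
D=T+a\pi^*F+\sum a_iE_i\equiv\mu H
\]
has support $\pi^{-1}(\Delta)$, and
$S\setminus\Supp(D)\cong Y\setminus\Delta$. By Lemma~\ref{lem:principal}, it
remains to find a principal cylinder in $Y\setminus\Delta$. Note that
$F\cdot\overline T=2$ if $F\ne0$.

\medskip
\textbf{Case 1.} The curve $\overline T$ is cuspidal.

If $F\ne0$, then $F$ meets $\overline T$ only at $P$, where it is smooth and
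transversal to the cuspidal tangent. Resolve the cusp to normal crossings by
three blow ups, with exceptional curves $G_1,G_2,G_3$. In the preimage of
$\Delta$, the $(-1)$-curve $G_3$ meets only $G_1$, $G_2$ and the transform of
$\overline T$, once each. The last two curves are tips, and the transform of
$\overline T$ has self-intersection $\delta-6\geqslant-1$. So
Lemma~\ref{lem:tips}(2) applies.

\medskip
\textbf{Case 2.} $\overline T=C+C'$, where $C^2\geqslant(C')^2$.

We have $C^2+(C')^2=\delta-4\geqslant1$. Hence $C^2\geqslant1$, and $C$ is not
a component of $F$. Separate $C$ and $C'$ by two blow ups, with exceptional
curves $G_1,G_2$. Then $\tilde C^2=C^2-2\geqslant-1$.

Suppose first that $F=C'+C''$ is a reducible fiber. Then $(C')^2=-1$, so
$C^2\geqslant2$. Moreover $C''\cdot C=C''\cdot\overline T-C''\cdot C'=0$. Thus
$\tilde C$ is a tip with $\tilde C^2\geqslant0$, and Lemma~\ref{lem:tips}(1)
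applies.

Otherwise either $\Delta=\overline T$, or $F$ has no common component with
$\overline T$. In the latter case $F\cdot C=F\cdot C'=1$, so $F$ meets both
curves only at $P$, transversally. In either case $\tilde C$ and $\tilde C'$
are tips. In the preimage of $\Delta$, the $(-1)$-curve $G_2$ meets only
$G_1$, $\tilde C$ and $\tilde C'$, once each. So Lemma~\ref{lem:tips}(2)
applies.
\end{proof}

\subsection{Cylindrical classes of a given type}

\begin{proposition}\label{prop:nonempty}
Let $S$ be a smooth del Pezzo surface of degree $d\leqslant2$. Then
$\Amp^{cyl}(S)$ meets $\Amp^B_r(S)$ for $4-d\leqslant r\leqslant9-d$, and it
meets $\Amp^C_\ell(S)$ for $0\leqslant\ell\leqslant8-d$.
\end{proposition}

\begin{proof}
Let $\pi\colon S\to W$ be the contraction of $r$ disjoint $(-1)$-curves $E_i$.
Since $K_W^2\geqslant4$, Corollary~\ref{cor:four} gives
$\overline D\equiv-K_W$ that defines a cylinder $\A^1\times Z$. Applying
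Lemma~\ref{lem:principal} to a suitable function on $Z$, we may assume that
$\Supp(\overline D)$ contains all the points $\pi(E_i)$. By
Lemma~\ref{lem:blowup}, for small $t>0$ the divisor
\[
\pi^*\overline D-t\sum E_i\equiv-K_S+(1-t)\sum E_i
\]
defines a cylinder. Its class lies in $\Amp^B_r(S)$.

Next, write $S$ as a blow up $\pi\colon S\to\FF_1$ of $8-d$ points, with
exceptional curves $E_i$. Let $Q_i$ be the fibers through these points, let
$\Sigma$ be the negative section, and let $B$ be the pull-back of a fiber. By
Example~\ref{ex:section} and Lemma~\ref{lem:blowup}, for any
$0\leqslant a_i<1$ the divisor
\[
\pi^*\Big(2\Sigma+2\sum Q_i\Big)-\sum(1-a_i)E_i
\equiv-K_S+(13-2d)B+\sum a_iE_i
\]
defines a cylinder. If exactly $\ell$ of the numbers $a_i$ are positive, its
class lies in $\Amp^C_\ell(S)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch14}
I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities}, in:
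Automorphisms in birational and affine geometry, Springer Proc. Math. Stat.
\textbf{79} (2014); arXiv:1311.5260.

\bibitem{Ch21}
I.~Cheltsov, \emph{Cylinders in rational surfaces}, Sb. Math. \textbf{212}
(2021); arXiv:1611.05514.

\bibitem{CPPZ}
I.~Cheltsov, J.~Park, Yu.~Prokhorov, M.~Zaidenberg, \emph{Cylinders in Fano
varieties}, EMS Surv. Math. Sci. \textbf{8} (2021); arXiv:2007.14207.

\bibitem{CPW16}
I.~Cheltsov, J.~Park, J.~Won, \emph{Affine cones over smooth cubic surfaces},
J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.

\bibitem{CPW17}
I.~Cheltsov, J.~Park, J.~Won, \emph{Cylinders in del Pezzo surfaces}, Int.
Math. Res. Not. (2017); arXiv:1508.06375.

\bibitem{Do12}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge
University Press, 2012.

\bibitem{GD75}
M.~Gizatullin, V.~Danilov, \emph{Automorphisms of affine surfaces. I}, Math.
USSR-Izv. \textbf{9} (1975), 493--534.

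\bibitem{JKP26}
S.~Jang, J.~Kim, A.~Perepechko, \emph{Polar cylinders of conic bundle type on
smooth del Pezzo surfaces of degree two}, arXiv:2612.13538.

\bibitem{KPZ11}
T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{Group actions on affine
cones}, CRM Proc. Lecture Notes \textbf{54} (2011), 123--163.

\bibitem{KPZ13}
T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{$\mathbb{G}_a$-actions on
affine cones}, Transform. Groups \textbf{18} (2013), 1137--1153.

\bibitem{KPZ14}
T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{Unipotent group actions on
del Pezzo cones}, Algebr. Geom. \textbf{1} (2014), 46--56.

\bibitem{KM98}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{MW18}
L.~Marquand, J.~Won, \emph{Cylinders in rational surfaces}, Eur. J. Math.
\textbf{4} (2018).

\bibitem{PW16}
J.~Park, J.~Won, \emph{Flexible affine cones over del Pezzo surfaces of
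degree~4}, Eur. J. Math. \textbf{2} (2016), 304--318.

\bibitem{Pe13}
A.~Perepechko, \emph{Flexibility of affine cones over del Pezzo surfaces of
degree 4 and 5}, Funct. Anal. Appl. \textbf{47} (2013), 284--289.

\bibitem{Pe20}
A.~Perepechko, \emph{Affine cones over cubic surfaces are flexible in
codimension one}, arXiv:2006.16417.

\bibitem{Sa23}
M.~Sawahara, \emph{Cylindrical ample divisors on Du Val del Pezzo surfaces},
arXiv:2304.12755.

\end{thebibliography}

\end{document}
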